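\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}


\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\EE}{{\mathbb E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\capn}{cap}
\DeclareMathOperator{\cupn}{cup}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\gap}{gap}

\title{The number of convex subsets of a planar point set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f(n)$ be the minimum number of subsets in convex position determined by $n$ points in general position in the plane. In 1978, Erd\H os showed that $\log f(n)=\Theta(\log^2 n)$, and he and Hammer asked whether the ratio $\log f(n)/\log^2 n$ converges. We prove that it does. That is, there is a constant $c$ such that
$$f(n)=2^{(c+o(1))\log^2 n}.$$
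The proof shows that a very large set with few caps and cups contains equally good examples at all smaller scales. It builds on Suk's method of treating many semi-algebraic relations with one cell decomposition and Dilworth's theorem. We also give a construction showing that $c<1/2$.
\end{abstract}

\section{Introduction}

\textbf{Convex polygons.} All point sets in this paper are finite, planar and in general position.\footnote{No three points are collinear and, after a rotation, no two have the same $x$-coordinate. Logarithms are binary.} We write $p<q$ if $p$ is to the left of $q$, and $\sigma(p,q)$ for the slope of the line $pq$. A sequence $p_1<\cdots<p_k$ is a \emph{$k$-cap} if the slopes $\sigma(p_i,p_{i+1})$ decrease, and a \emph{$k$-cup} if they increase. Sets of one or two points count as both.

\begin{theorem}[Erd\H os--Szekeres \cite{es}]\label{cupscaps}
Every set of more than ${a+b-4\choose a-2}$ points contains an $a$-cap or a $b$-cup.
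\end{theorem}

\noindent Hence there is a least number $ES(k)$ such that any $ES(k)$ points include $k$ in convex position. Erd\H os and Szekeres \cite{es2} showed that $ES(k)>2^{k-2}$, and Suk \cite{sukes} proved that $ES(k)=2^{k+o(k)}$. See \cite{ms} for a survey.

\medskip

\noindent\textbf{Counting convex subsets.} Let $\cx(X)$ be the number of nonempty subsets of $X$ in convex position, and let $f(n)$ be its minimum over all $n$-point sets. Erd\H os \cite{erdos} proved that
$$n^{c_1\log n}<f(n)<n^{c_2\log n}$$
for some constants $c_1,c_2>0$. The problem of Erd\H os and Hammer is to estimate $f(n)$, and in particular to decide whether $\log f(n)/\log^2n$ has a limit (see also \cite[Problem 838]{bloom}).

Double counting shows that $n$ points contain at least $(n/ES(k))^k$ convex $k$-gons. Taking $k\approx\frac12\log n$ in Suk's theorem bounds the lower limit from below by $1/4$. Recursive binary constructions bound the upper limit by $1/2$. We regard both estimates as known, and we are not aware of better ones. Our main result answers the question of Erd\H os and Hammer.

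\begin{theorem}\label{main}
The limit $c=\lim\limits_{n\to\infty}\log f(n)/\log^2 n$ exists.
\end{theorem}

We deduce this from a counting version of Theorem \ref{cupscaps}. Let $\capn(X)$ and $\cupn(X)$ be the numbers of caps and cups in $X$, and let $g(n)$ be the minimum of $\capn(X)\cupn(X)$ over all $n$-point sets. A convex polygon is determined by its upper and lower hulls, so $f(n)\leq g(n)$.

\begin{theorem}\label{product}
The limit $\lim\limits_{n\to\infty}\log g(n)/\log^2 n$ exists.
\end{theorem}

\noindent The two limits turn out to be equal. We do not determine their value, but we show that it is not $1/2$.

\begin{theorem}\label{upper}
We have $\log g(n)\leq\left(\frac12-\frac1{720}+o(1)\right)\log^2n$. Consequently $\frac14\leq c\leq\frac12-\frac1{720}$.
\end{theorem}

\medskip

\noindent\textbf{The method.} The usual way to prove that such a limit exists is to build large examples from a small one. Here that would require rescaling parts of an arbitrary configuration independently, which may change its order type. We work in the opposite direction. Given a huge set with few caps and cups, we divide the slopes into $M$ windows, color each pair of points by its window, and look for a subset that uses only $s$ randomly chosen colors. This subset must have about the $(s/M)$-th power of the original size, and we cannot afford to lose a constant factor in that exponent.

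The key idea comes from Suk's work on semi-algebraic Ramsey numbers \cite[Section 3]{suk}. There, one decomposition into polynomially many cells serves $m$ relations at once, after which Dilworth's theorem \cite{dil} is applied to each relation. This costs a factor $\log m$ in the exponent. We avoid the loss by reversing the order: we first perform many Dilworth-type steps, and then pay for one cell decomposition that serves all of them.

\medskip

\noindent\textbf{Organization.} Section \ref{paths} constructs the coloring, and Section \ref{many} proves the lemma on random sets of colors. These are combined in Section \ref{proofsec} to prove Theorem \ref{product}. Theorem \ref{main} is derived in Section \ref{convex}. Section \ref{construction}, which is independent of the others, proves Theorem \ref{upper}. We end with a few questions.

\section{Lattice paths and sweep colorings}\label{paths}

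A \emph{sweep coloring} of a point set $P$ with $M$ colors is a sequence of linear orders $<_0,\ldots,<_M$ on $P$ with the following two properties.
\begin{itemize}
\item Every pair of points changes its relative order exactly once. The pair has \emph{color} $j$ if this happens between $<_{j-1}$ and $<_j$.
\item Every initial segment of every order can be separated from the rest of $P$ by a line.
\end{itemize}
This is a variant of the allowable sequences of Goodman and Pollack \cite{gp}. We obtain such a coloring by attaching a lattice path to each point. Encodings of this kind are known from proofs of Theorem \ref{cupscaps} (see \cite{mosh}, and \cite{hss} for a recent use). Our paths record the number of caps and cups instead of their lengths.

\begin{lemma}\label{windows}
Fix $\tau,\eps>0$ and an integer $K\geq 1$ with $2\tau\log(K+1)\leq\eps^2K$. Let $X$ be a set of $2^L$ points with $\capn(X)\cupn(X)\leq2^{\tau L^2}$, where $L$ is sufficiently large. Put $\eta=\eps L$ and $M=\lfloor\tau L/(\eps K)\rfloor+1$. Then there are a subset $P\subset X$ of size at least $2^{L-4\eta}$, a sweep coloring of $P$ with $M$ colors, a positive integer $\gap(p,q)$ for each pair $p<q$ in $P$, and numbers $a_1,\ldots,a_M\in\{0,\ldots,K\}$, such that
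\begin{enumerate}
\item for every $q$ and $i$, at most $2^{(i+2)\eta}$ points $p<q$ have $\gap(p,q)\leq i$,
\item for every color $j$, the set $P$ splits into $2^K$ classes, none containing a pair of color $j$, and
\item if the consecutive pairs of a cap have their colors in a set $S$, then their gaps sum to at most $\sum_{j\in S}a_j$. For a cup, they sum to at most $\sum_{j\in S}(K-a_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $q\in X$ and real $\sigma$, let $c_q(\sigma)$ count the caps with rightmost point $q$ whose last slope is at least $\sigma$. Let $u_q(\sigma)$ count the cups with rightmost point $q$ whose last slope is at most $\sigma$. The set $\{q\}$ is included in both counts. Then
\begin{equation}\label{rec}
c_q(\sigma)=1+\sum_{p<q,\ \sigma(p,q)\geq\sigma}c_p(\sigma(p,q)),\qquad
u_q(\sigma)=1+\sum_{p<q,\ \sigma(p,q)\leq\sigma}u_p(\sigma(p,q)).
\end{equation}
Put $x_q(\sigma)=\lfloor\eta^{-1}\log c_q(\sigma)\rfloor$ and $y_q(\sigma)=\lfloor\eta^{-1}\log u_q(\sigma)\rfloor$. For $p<q$ and $\sigma=\sigma(p,q)$, define
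$$\gap(p,q)=\min\{x_q(\sigma)-x_p(\sigma),\ y_q(\sigma)-y_p(\sigma)\}.$$
This is nonnegative by (\ref{rec}).

Fix $q$ and $i\geq0$, and consider the points $p<q$ with $x_q-x_p\leq i$ at the slope $\sigma(p,q)$. Group them according to $t=\lfloor\log c_q(\sigma(p,q))\rfloor$. Each member of a group has $c_p(\sigma(p,q))>2^{t-(i+1)\eta}$. Applying (\ref{rec}) at the smallest slope in the group, we see that the group has fewer than $2^{(i+1)\eta+1}$ members. There are at most $\tau L^2+1$ groups, and the same argument applies to $y$. This gives property 1 in all of $X$, including $i=0$.

Let $a=\lfloor\eta^{-1}\log\capn(X)\rfloor$. As $\sigma$ increases, the point $z_q(\sigma)=(x_q(\sigma),y_q(\sigma))$ moves left and up, and it satisfies $x_q\leq a$ and $a+y_q<KM$. So its positions lie on a lattice path $\Gamma_q$ from $(a,0)$ to $(0,KM-a)$ made of $KM$ unit steps, each going left or up. Cut $\Gamma_q$ into $M$ \emph{pieces} of $K$ steps each. The point $z_q(\sigma)$ lies on the piece with index
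$$j_q(\sigma)=1+\lfloor(a-x_q(\sigma)+y_q(\sigma))/K\rfloor,$$
which is nondecreasing in $\sigma$.

The endpoints of the pieces can be chosen in at most $(K+1)^M\leq2^\eta$ ways. Keep the points $q$ with the most popular choice, and let $a_j$ be the common width of their $j$-th pieces. The graph of pairs with gap $0$ is $2^{2\eta}$-degenerate. Hence among the kept points there is a set $P$ of size at least $2^{L-4\eta}$ in which all gaps are positive.

Let $p<q$ be in $P$ and $\sigma=\sigma(p,q)$. Then $z_q(\sigma)$ is strictly above and strictly to the right of $z_p(\sigma)$. If $j_p(\sigma)<j_q(\sigma)$, comparison with the common endpoint of the pieces numbered $j_p(\sigma)$ would give $x_p(\sigma)\geq x_q(\sigma)$. Similarly, $j_q(\sigma)<j_p(\sigma)$ would give $y_q(\sigma)\leq y_p(\sigma)$. So the two indices agree, and we take their common value $j$ as the color of $pq$. No single piece contains both $z_p(\sigma)$ and $z_q(\sigma)$, so the $j$-th pieces of $\Gamma_p$ and $\Gamma_q$ are different. There are at most $2^K$ possible pieces, which gives property 2.

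For $p<q$, declare $p<_jq$ if the color of $pq$ exceeds $j$, and $q<_jp$ otherwise. If $p<q<r$, then $\sigma(p,r)$ lies between $\sigma(p,q)$ and $\sigma(q,r)$. Since $j_p$ and $j_r$ are monotone, the color of $pr$ lies weakly between the colors of $pq$ and $qr$. Thus $<_j$ has no cyclic triple, and is a linear order. Given $q$ and $j$, choose a slope that separates the slopes of the pairs at $q$ with color at most $j$ from those with larger color. The points of $P$ above the line through $q$ with this slope are exactly those that follow $q$ in $<_j$. So we have a sweep coloring.

Finally, let $p_0<\cdots<p_k$ be a cap with slopes $\sigma_1>\cdots>\sigma_k$. Then
$$x_{p_0}(\sigma_1)\leq x_{p_1}(\sigma_1)\leq x_{p_1}(\sigma_2)\leq x_{p_2}(\sigma_2)\leq\cdots,$$
so the intervals $[x_{p_{t-1}}(\sigma_t),x_{p_t}(\sigma_t)]$ do not overlap. The $t$-th interval has length at least $\gap(p_{t-1},p_t)$. If this pair has color $j$, the interval lies in the horizontal projection of the $j$-th pieces, which has length $a_j$. This proves property 3 for caps. For cups we use $y$ in place of $x$.
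\end{proof}

\section{Many relations at once}\label{many}

Two disjoint sets are \emph{$j$-joined} if every pair with one point in each has color $j$. In this section and the next, a \emph{random} $S$ is the set of values of $s$ independent, uniformly chosen colors.

In the next lemma, one may think of $V_S(A)$ as the size of the largest subset of $A$ that uses only colors from $S$. The lemma then says that a random $S$ receives its fair share of $\log|A|$. Related product inequalities for colorings built by substitution appear in \cite{fgp,wagner}. Sweep colorings need not have that structure.

\begin{lemma}\label{share}
Fix $0<\eps<1$ and integers $s,\Lambda\geq2$, and let $M$ be sufficiently large in terms of these. Let $P$ have a sweep coloring with $M$ colors. Let $n_0\geq1$, and call a subset of $P$ \emph{large} if it has at least $n_0$ points. Suppose that for every set $S$ of at most $s$ colors we have a function $V_S:2^P\to[0,\Lambda]$ such that
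\begin{enumerate}
\item $V_S$ is monotone under inclusion, $V_S(\emptyset)=0$, and $V_S\geq1$ on large sets, and
\item $V_S(A\cup B)\geq V_S(A)+V_S(B)$ whenever $A$ and $B$ are $j$-joined for some $j\in S$.
\end{enumerate}
Then every large set $Z_0$ has a large subset $Z$ such that, for random $S$,
$$\EE\log V_S(Z_0)\geq\EE\log V_S(Z)+\frac sM\cdot\frac{\log(|Z_0|/n_0)-\sqrt M}{1+2\eps}.$$
\end{lemma}

\begin{proof}
For large $A$, put $\pi(A)=\frac Ms\EE\log V_S(A)$. Choose a large $Z\subset Z_0$ maximizing $\log|Z|-(1+2\eps)\pi(Z)$. Comparing $Z$ with $Z_0$, we see that it suffices to prove $|Z|<n_02^{\sqrt M}$. Assume that this fails. For large $B\subset Z$, put $\Delta(B)=\pi(Z)-\pi(B)\geq0$. By the choice of $Z$,
\begin{equation}\label{crit}
|B|\leq2^{-(1+2\eps)\Delta(B)}|Z|.
\end{equation}

Let $S_1,\ldots,S_s$ be the random colors, and let $W_j(B)$ be the geometric mean of $V_S(B)$ conditioned on $S_1=j$. Then $W_j$ is monotone and takes values in $[1,\Lambda]$ on large sets. By H\"older's inequality, $W_j(A\cup B)\geq W_j(A)+W_j(B)$ for $j$-joined sets. Put
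$$T=\lfloor M^{1/3}\rfloor,\qquad H=\lceil\log M\rceil,\qquad k=\lceil\log^3M\rceil,\qquad\gamma=\frac{\eps}{8\Lambda k^2}.$$
We claim that for every set $J$ of at most $T$ colors and every large $B\subset Z$,
\begin{equation}\label{add}
\sum_{j\in J}\log\frac{W_j(Z)}{W_j(B)}\leq\Delta(B)+1.
\end{equation}
Indeed, let $\delta=\log(V_S(Z)/V_S(B))\in[0,\log\Lambda]$, and let $m$ be the number of indices $t$ with $S_t\in J$. By symmetry, the left side of (\ref{add}) equals $\frac Ms\EE(m\delta)$. Since $m\leq1+{m\choose2}$, this is at most $\Delta(B)+\frac Ms{s\choose2}(T/M)^2\log\Lambda$, and (\ref{add}) follows.

We now run a process for $T$ steps. After $t$ steps we have a set $A\subset Z$ and a family $\mathcal L$ of at most $t(M+1)M^{H+2}$ lines avoiding $P$. For each color $j$, we also have a family of disjoint large subsets of $Z$, called \emph{$j$-blocks}, which cover $A$. Let $D_j(p)$ be the $j$-block containing $p\in A$, and give $p$ the weight
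$$\nu(p)=\prod_{j=1}^M\left(\frac{W_j(Z)}{W_j(D_j(p))}\right)^{1+\eps}.$$
We maintain three conditions.
\begin{enumerate}
\item[(a)] For all but at most $t$ colors $j$, the only $j$-block is $Z$.
\item[(b)] Two points of $A$ lie in the same $j$-block if their pair has color $j$, or if no line of $\mathcal L$ separates them.
\item[(c)] $\nu(A)\geq(1+\gamma)^t|Z|$.
\end{enumerate}
At the start, $A=Z$, $\mathcal L=\emptyset$, and all blocks equal $Z$. We will show that $\nu(A)\leq2^{k+3}|Z|$ whenever $t\leq T$, and that another step is possible whenever $t<T$. Since $(1+\gamma)^T>2^{k+3}$, this is a contradiction.

\medskip

\noindent\emph{The cell decomposition.} Let $\mu=\nu/\nu(A)$, and let $r_i=M^{-i-2}$ for $0\leq i\leq H$. By (a) we have $\nu(p)\leq\Lambda^{2T}$, so (c) gives $\mu(p)\leq r_H$. For each order $<_j$, partition $A$ into \emph{strips of scale $i$} according to the value of
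$$\lfloor\mu(\{q\in A:q<_jp\})/r_i\rfloor.$$
There are at most $1/r_i$ such strips, each is an interval of $<_j$ on $A$ with measure at most $2r_i$, and the partitions become finer as $i$ grows.

The strips of scale $H$ in all the orders are cut out by at most $(M+1)M^{H+2}$ lines, which we add to $\mathcal L$. Now $|\mathcal L|=2^{O(\log^2M)}$, and $m\geq 2$ lines divide the plane into at most $m^2$ cells. So $\mathcal L$ divides $A$ into at most $2^k$ parts, which we call \emph{atoms}. The atoms that are not large have total weight at most $2^kn_0\Lambda^{2T}\leq|Z|/M$.

A large atom $B$ lies inside one $j$-block for every $j$. Thus (a) and (\ref{add}) show that its points have weight at most $2^{(1+\eps)(\Delta(B)+1)}$. Together with (\ref{crit}), this gives
\begin{equation}\label{atom}
\nu(B)\leq4\cdot2^{-\eps\Delta(B)}|Z|.
\end{equation}
Summing over the atoms, we obtain $\nu(A)\leq2^{k+3}|Z|$. From now on let $t<T$.

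\medskip

\noindent\emph{Choosing a color.} Call two atoms \emph{far} if they lie in different strips of scale $0$ in every order. Far atoms are $j$-joined for some $j$. The \emph{list} of a large atom $B$ is the set of colors that join it to large atoms far from it. If $j$ is on this list, then $W_j(Z)\geq W_j(B)+1$, and so $\log(W_j(Z)/W_j(B))\geq1/\Lambda$. If the list has at least $k^2$ colors, then (\ref{add}) gives $\Delta(B)\geq k^2/\Lambda-1$. By (\ref{atom}), such atoms have total measure at most $1/M$. Call the other large atoms \emph{good}.

Two independent $\mu$-random points share a strip of scale $0$ in some order with probability at most $3/M$. So with probability at least $1/2$ they lie in far good atoms, whose lists then have a common color. Let $\beta_j$ be the total measure of the good atoms with $j$ on their list. We have $\sum_j\beta_j^2\geq1/2$ and $\sum_j\beta_j\leq k^2$. Fix a color $j$ with $\beta_j\geq1/(2k^2)$.

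\medskip

\noindent\emph{Choosing a scale.} Call the strips of $<_{j-1}$ \emph{columns} and those of $<_j$ \emph{rows}, numbered along these orders. The intersection of a column and a row of the same scale is a \emph{square}. Let $Q_i(p)$ be the intersection of $D_j(p)$ with the square of scale $i$ containing $p$. Let $A^*$ be the union of the large atoms. For $p\in A^*$ the set $Q_i(p)$ is large, and we put
$$\alpha_i(p)=\frac{W_j(D_j(p))}{W_j(Q_i(p))}\in[1,\Lambda],\qquad G_i=\sum_{p\in A^*}\mu(p)\log\alpha_i(p).$$
Then $G_0\leq\cdots\leq G_H\leq\log\Lambda$.

If $j$ is on the list of the atom of $p$, then $Q_0(p)$ is $j$-joined to a large atom, which lies in $D_j(p)$ by (b). In that case $\log\alpha_0(p)\geq1/\Lambda$. Hence $G_0\geq1/(2\Lambda k^2)$, and therefore $(1+\eps/2)^HG_0>\log\Lambda$. So we can fix $i<H$ with
$$G_{i+1}\leq(1+\eps/2)G_i.$$
We call scale $i$ \emph{coarse} and scale $i+1$ \emph{fine}.

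\medskip

\noindent\emph{Passing to an antichain.} This step is a weighted form of the partition of a poset into antichains by height. For a $j$-block $D$, let $h_D(a,b)$ be the value of $W_j$ on the set of points of $D\cap A$ whose fine column is at most $a$ and whose fine row is at least $b$. Choose $\theta_D$ uniformly from $(0,W_j(D)]$. Keep a point $p\in D\cap A^*$ in the fine square $(a,b)$ if
$$h_D(a-1,b+1)<\theta_D\leq h_D(a,b).$$
The set $Q_{i+1}(p)$ is $j$-joined to the set defining $h_D(a-1,b+1)$. Hence $p$ is kept with probability at least $1/\alpha_{i+1}(p)$. Using $2^x\geq1+x\ln2$, we can fix the numbers $\theta_D$ so that
\begin{equation}\label{gain}
\sum_{p\ \mathrm{kept}}\mu(p)\alpha_i(p)^{1+\eps}\geq\sum_{p\in A^*}\mu(p)\frac{\alpha_i(p)^{1+\eps}}{\alpha_{i+1}(p)}\geq1-\frac1M+\frac{\eps\ln2}{2}G_i.
\end{equation}

Suppose that two kept points lie in fine squares $(a,b)$ and $(a',b')$ with $a<a'$ and $b>b'$. Their pair has color $j$, so they lie in the same block $D$. Then $\theta_D\leq h_D(a,b)\leq h_D(a'-1,b'+1)<\theta_D$, which is impossible. So the fine squares containing kept points can be listed as $z_1,z_2,\ldots$ with both coordinates nondecreasing.

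Whenever $z_l$ and $z_{l+1}$ lie in different coarse squares, discard all points in the fine column and the fine row of $z_l$. This happens at most $2/r_i$ times, so the discarded measure is at most $8r_{i+1}/r_i=8/M$. Let $A'$ be the set of kept points that remain. Two points of $A'$ in different coarse squares have the same relative order in $<_{j-1}$ and in $<_j$, because a discarded column and a discarded row lie between them. Their pair therefore does not have color $j$.

Replace $A$ by $A'$, and replace the $j$-blocks by the sets $Q_i(p)$ with $p\in A'$. Conditions (a) and (b) now hold for $t+1$. The weight of $p\in A'$ has been multiplied by $\alpha_i(p)^{1+\eps}\leq\Lambda^2$. By (\ref{gain}), the total weight has been multiplied by at least
$$1+\frac{\eps\ln2}{4\Lambda k^2}-\frac{1+8\Lambda^2}{M}\geq1+\gamma.$$
So (c) holds for $t+1$ as well, and the proof is complete.
\end{proof}

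\section{Proof of Theorem \ref{product}}\label{proofsec}

Fix any $\tau>\liminf\log g(n)/\log^2n$. This lower limit is finite by Theorem \ref{upper}. Fix $\eps$ such that $1/\eps\geq20$ is an integer, choose $K$ as in Lemma \ref{windows}, and put $\kappa=\eps K/\tau$. Let $n$ be sufficiently large, and put
$$s=\left\lceil\frac{\log n}{(1-11\eps)\kappa}\right\rceil,\qquad\Lambda=2^{Ks}.$$
Only now do we choose a set $X$ of $2^L$ points with $\capn(X)\cupn(X)\leq2^{\tau L^2}$, where $L$ is sufficiently large in terms of all these parameters. Let $P$, $\eta$ and $M$ be given by Lemma \ref{windows}, and put $\lambda=\eta s/M$. Since $n$ and $L$ are large,
\begin{equation}\label{lam}
(1-\eps)\eps\kappa s\leq\lambda\leq\eps\kappa s\qquad\mbox{and}\qquad K\sqrt s+1\leq\eps\lambda/2.
\end{equation}

An \emph{$S$-clique} is a subset of $P$ all of whose pairs have colors in $S$. By property 2 of Lemma \ref{windows}, it has at most $\Lambda$ points if $|S|\leq s$. Call a set $Y\subset P$ \emph{$i$-sparse} if, for every $q\in Y$ and $1\leq l\leq i$, at most $2^{l\lambda}$ points $p<q$ of $Y$ have $\gap(p,q)\leq l$. Both properties pass to subsets. Let $\omega^i_S(A)$ be the largest size of an $i$-sparse $S$-clique in $A$.

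\begin{lemma}\label{levels}
Let $0\leq i\leq1/\eps$. If $A\subset P$ and $|A|\geq2^{(i+3)\eta}$, then $\EE\log\omega_S^i(A)\geq(1-3\eps)i\lambda$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being clear. Suppose that the statement holds for $i$, and let $|A|\geq2^{(i+3)\eta}$. An $i$-sparse set with at most $2^{(i+1)\lambda}$ points is $(i+1)$-sparse, so
$$\log\omega_S^{i+1}(A)\geq\min\{\log\omega_S^i(A),\ (i+1)\lambda-1\}.$$
By property 2 of Lemma \ref{windows}, changing one of the $s$ random colors changes $\log\omega_S^i(A)$ by at most $K$. The Efron--Stein inequality \cite{efron} therefore bounds its variance by $K^2s$, and its expected distance from its mean by $K\sqrt s$. With (\ref{lam}), we get
\begin{equation}\label{base}
\EE\log\omega_S^{i+1}(A)\geq(1-3\eps)i\lambda-\eps\lambda/2.
\end{equation}

Put $m=\lceil\Lambda^32^{(i+3)\eta}\rceil$ and $n_0=2m\Lambda M^s$. A \emph{bundle of value $v\geq1$} consists of $m$ disjoint $(i+1)$-sparse $S$-cliques, each with $v$ points. Consider families of disjoint bundles in a set $B$ such that any two points from different bundles form a pair with color in $S$. Let $V_S(B)$ be the largest total value of such a family.

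Taking one clique from each bundle gives an $S$-clique, so $V_S\leq\Lambda$. Any $m$ points form a bundle of value $1$, and families in $j$-joined sets can be united when $j\in S$. Thus the functions $V_S$ satisfy the hypotheses of Lemma \ref{share}. We compare them with $\omega_S^{i+1}$ in both directions.

First, $\omega_S^{i+1}(B)\geq V_S(B)$ for every $B$. To see this, choose one clique from each bundle of an optimal family, uniformly and independently. Fix an ordered pair of bundles and the clique chosen from the first. By property 1 of Lemma \ref{windows}, at most $\Lambda2^{(i+3)\eta}$ points $p$ have $p<q$ and $\gap(p,q)\leq i+1$ for some $q$ in this clique. The clique from the second bundle contains such a point with probability at most $\Lambda^{-2}$. There are fewer than $\Lambda^2$ ordered pairs of bundles. So for some choice, all gaps between different cliques exceed $i+1$, and their union is $(i+1)$-sparse.

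Second, let $|Z|\geq n_0$. For each $S$, take a maximal family of disjoint $(i+1)$-sparse $S$-cliques of size $V_S(Z)+1$ in $Z$. It has fewer than $m$ members, so it covers at most $m\Lambda$ points. Delete these points for all of the at most $M^s$ sets $S$. The remaining set $A$ has at least $m$ points and satisfies $\omega_S^{i+1}(A)\leq V_S(Z)$ for every $S$. Hence the lower bound in (\ref{base}) also holds for $\EE\log V_S(Z)$.

Now let $|Z_0|\geq2^{(i+4)\eta}$. Then $\log(|Z_0|/n_0)-\sqrt M\geq\eta-O(\sqrt L)$. For large $L$, Lemma \ref{share} gives
$$\EE\log\omega_S^{i+1}(Z_0)\geq\EE\log V_S(Z_0)\geq(1-3\eps)i\lambda-\frac{\eps\lambda}2+\left(1-\frac{5\eps}2\right)\lambda=(1-3\eps)(i+1)\lambda,$$
as required.
\end{proof}

Apply Lemma \ref{levels} with $A=P$ and $i=I=1/\eps-7$. By (\ref{lam}),
$$(1-3\eps)I\lambda\geq(1-11\eps)\kappa s\geq\log n.$$
So for some set $S$ of at most $s$ colors there is an $I$-sparse $S$-clique $Y$ with exactly $n$ points. Since $n\leq2^{I\lambda}$, the set $Y$ is $i$-sparse for every $i$.

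Put $a_S=\sum_{j\in S}a_j$. By property 3 of Lemma \ref{windows}, the gaps along a cap in $Y$ form a sequence of positive integers with sum at most $a_S$. There are $2^{a_S}$ such sequences. Given the sequence and the rightmost point, we choose the other points from right to left, and sparseness leaves at most $2^{\lambda a_S}$ possibilities. Hence $\capn(Y)\leq n2^{(1+\lambda)a_S}$. In the same way, $\cupn(Y)\leq n2^{(1+\lambda)(Ks-a_S)}$. Using (\ref{lam}) and $\eps K=\tau\kappa$, we conclude that
$$\log g(n)\leq2\log n+(1+\lambda)Ks\leq\tau\kappa^2s^2+O(\log n)=\left(\frac{\tau}{(1-11\eps)^2}+o(1)\right)\log^2n.$$
This holds for all sufficiently large $n$. Letting $\eps$ tend to $0$ and $\tau$ tend to the lower limit, we find that the upper and lower limits are equal.\qed

\section{Application: Convex subsets}\label{convex}

In this section we prove Theorem \ref{main}. The argument is a counting version of Suk's proof in \cite{sukes}, and uses a simple form of the positive fraction theorem of P\'or and Valtr \cite{pv}.

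Let $c$ be the limit in Theorem \ref{product}. Since $f\leq g$, we only need a lower bound on $f$. Fix $0<\eps<1/4$, let $N=2^L$ be large, and let $X$ be an $N$-point set with $\cx(X)=f(N)$. By Theorem \ref{upper}, $\cx(X)\leq2^{L^2}$.

\begin{lemma}\label{manycaps}
There is $\alpha=\alpha(\eps)>0$ such that every $Q\subset X$ with $|Q|\geq N^\eps$ contains at least $2^{\alpha L^2}$ caps.
\end{lemma}

\begin{proof}
Put $m=\lfloor N^{\eps/2}\rfloor$, $b=\lceil4L/\eps\rceil$ and $a=\lceil\beta L\rceil$, where $\beta=\beta(\eps)>0$ is so small that ${a+b\choose a}<m$. By Theorem \ref{cupscaps}, every $m$-subset of $Q$ contains an $a$-cap or a $b$-cup. Double counting shows that $Q$ has at least $\frac12(|Q|/m)^a$ caps or at least $\frac12(|Q|/m)^b$ cups. The second number exceeds $2^{L^2}$, so the first case holds, and we may take $\alpha=\eps\beta/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
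Let $k$ be a sufficiently large constant depending on $\eps$. By Theorem \ref{cupscaps} and double counting, after a reflection if necessary, $X$ contains at least $\delta N^{2k+1}$ caps of size $2k+1$, where $\delta=\delta(k)>0$. At least $\delta N^k$ of them have the same points $v_1<\cdots<v_{k+1}$ in the odd positions. Let $T_i$ be the set of $p\in X$ with $v_i<p<v_{i+1}$ such that $\{v_1,\ldots,v_{k+1},p\}$ is a cap. Then $|T_i|\geq\delta N$ for every $i$.

For $2\leq i\leq k-1$ and $p\in T_i$, call a line through $p$ \emph{flat} if it passes above both $v_{i-1}$ and $v_{i+2}$. Equivalently, its slope lies in the open interval
$$J(p)=\big(\sigma(p,v_{i+2}),\ \sigma(v_{i-1},p)\big).$$
We need two observations.
\begin{enumerate}
\item[(i)] A flat line through $p$ passes above every $q\in T_l$ with $|l-i|\geq2$. Indeed, $p,v_{i+2},q$ is a cap if $l\geq i+2$, and $q,v_{i-1},p$ is a cap if $l\leq i-2$.
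\item[(ii)] The interval $J(p)$ contains $\sigma(v_i,v_{i+1})$, and it contains $\sigma(p,q)$ for all $q\in T_{i-1}\cup T_{i+1}$. Indeed, let $q\in T_{i+1}$. The point $p$ is above the line $v_iv_{i+1}$ and below the line $v_{i+1}v_{i+2}$, while the opposite holds for $q$. This gives $\sigma(p,v_{i+2})<\sigma(p,q)<\sigma(v_i,v_{i+1})<\sigma(v_{i-1},p)$. The case $q\in T_{i-1}$ is symmetric.
\end{enumerate}

Partially order $T_i$ by putting $q$ before $p$ if $q$ lies inside the triangle $v_{i-1}pv_{i+2}$. Two points are incomparable exactly when their line is flat. By Dilworth's theorem, $T_i$ contains a set $Q_i$ that is either an antichain of size at least $N^\eps$ or a chain of size at least $N^{1-2\eps}$.

Choose one cap from each antichain $Q_i$ with $i$ even. Through every chosen point there is a flat line with the rest of its cap on or below it. By (i), the union of these caps is in convex position. So Lemma \ref{manycaps} shows that there are at most $1/\alpha$ antichains with even index, and the same holds for odd indices. As $k$ is large, there are $r=\lceil1/\eps\rceil+2$ consecutive indices $i$ for which $Q_i$ is a chain.

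For such an $i$, use affine coordinates in which the vector $v_{i+1}-v_i$ points straight down. By (ii), no two points of $Q_i$ lie on a vertical line in these coordinates. Call the caps of $Q_i$ in these coordinates \emph{left arcs}, and the cups \emph{right arcs}. Their numbers $\ell_i$ and $\rho_i$ satisfy $\ell_i\rho_i\geq g(\lceil N^{1-2\eps}\rceil)$.

We claim that the union of a left arc $A\subset Q_i$ and a right arc $B\subset Q_{i+1}$ is in convex position. If $A$ is a single point, it is the leftmost point of $A\cup B$. Otherwise, let $p,p'$ be consecutive points of $A$. The rest of $A$ lies on the side of the line $pp'$ toward which $v_{i+1}-v_i$ points. This line is not flat, so all vectors $(1,\sigma)$ with $\sigma\in J(p)$ point to one side of it. By (ii), $B$ lies on that side too. Hence every point of $A$ is a vertex of the convex hull of $A\cup B$, and by symmetry so is every point of $B$.

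It follows that $\cx(X)\geq\ell_i\rho_{i+1}$. Multiplying over the $r-1$ consecutive pairs gives
$$f(N)^{r-1}\geq g(\lceil N^{1-2\eps}\rceil)^{r-2}.$$
Therefore $\liminf\log f(N)/\log^2N\geq(1-\eps)(1-2\eps)^2c$. Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{Upper bound construction}\label{construction}

The points of our construction are binary words. The saving over the constant $1/2$ comes from groups of eight coordinates, each of which carries four bits of information at two different scales.

\begin{proof}[Proof of Theorem \ref{upper}]
Let $t$ be a large integer. We use $R=65t$ coordinates, and give coordinate $r$ a length $\ell_r$. They are listed in the following order:
\begin{itemize}
\item $t$ groups, each consisting of eight \emph{inner} coordinates of length $10t$ followed by one \emph{switch} of length $0$;
\item $49t$ \emph{long} coordinates, of lengths $59t,59t-1,\ldots,10t+1$;
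\item $7t$ \emph{short} coordinates, of lengths $7t,7t-1,\ldots,1$.
\end{itemize}
The total length is $\ell=1795t^2+O(t)$. Call $p\in\{0,1\}^R$ \emph{admissible} if, in each group, exactly one inner coordinate equals $1$ when the switch is $0$, and exactly seven do when the switch is $1$. There are $2^{60t}$ admissible words. Let $Y$ consist of those with the most popular value $b$ of $\sum_r\ell_rp_r$. Then $|Y|\geq2^{60t}/(\ell+1)$.

Rank the coordinates by putting the switches first, then the long, then the inner, and then the short coordinates, each kind in increasing order of $r$. Identify the word $p$ with the point
$$\sum_rp_r\,\delta^{\mathrm{rank}(r)}(1,r),$$
where $\delta>0$ is very small. The \emph{type} of a pair $p<q$ is the coordinate $r$ of smallest rank in which the words differ. Then $p_r=0$, $q_r=1$, and $|\sigma(p,q)-r|<1/3$. If $p<q<q'$, the pairs $pq$ and $qq'$ have different types. Hence $Y$ is in general position, and types strictly decrease along caps and strictly increase along cups.

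Put $w_r=60t$ if $r$ is a switch, and $w_r=\ell_r$ otherwise. Given $q$ and $r$, at most $2^{w_r}$ points $p<q$ form a pair of type $r$ with $q$. This is clear for switches and short coordinates. For the other two kinds, note that once the switches are fixed, the inner and short coordinates can be filled in $8^t2^{7t}=2^{10t}$ ways. Next, define
$$y_p(r)=\sum_{r'\leq r}\ell_{r'}p_{r'}\in[0,b],\qquad x_p(r)=\sum_{r'>r}\ell_{r'}(1-p_{r'})\in[0,\ell-b].$$
The contribution of a whole group to $y_p$ is $10t$ or $70t$, depending only on its switch. It follows that $y_q(r)-y_p(r)=w_r$ for every pair $p<q$ of type $r$. Both words have the same sum $b$, so also $x_q(r)-x_p(r)=w_r$.

The function $y_p$ is nondecreasing and $x_p$ is nonincreasing. Hence the numbers $w_r$ sum to at most $b$ along a cup, and to at most $\ell-b$ along a cap. Choosing the rightmost point, then the set of types, and then the other points from right to left, we get
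$$\capn(Y)\cupn(Y)\leq(|Y|2^R)^2\,2^{\ell}=2^{1795t^2+O(t)}.$$
Since $g$ is nondecreasing and $1795/3600=1/2-1/720$, the theorem follows.
\end{proof}

\section{Concluding remarks}

\textit{1. The value of the limit.} We have not determined $c$, and we made no attempt to optimize the construction in Section \ref{construction}. It would be interesting to decide whether $c>1/4$, that is, whether double counting from the Erd\H os--Szekeres theorem can be beaten in the exponent.

\bigskip

\noindent\textit{2. Rate of convergence.} Our proof gives no bound on the $o(1)$ term. It transfers good examples from large scales to small ones, but not in the other direction. Is there a product construction that turns any one good configuration into arbitrarily large ones that are nearly as good?

\end{document}
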